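\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the limit set intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Yang's limit set intersection theorem for
relatively quasiconvex subgroups of relatively hyperbolic groups. It
works directly from the definitions in terms of horoballs, and a
single pigeonhole argument handles both parabolic and nonparabolic
points. We also determine exactly when the exceptional points are all
of the isolated points of the intersection.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the way in which the limit sets of two subgroups
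$H$ and $J$ of a relatively hyperbolic group $G$ can meet. The
inclusion $\Lambda(H\cap J)\subset\Lambda(H)\cap\Lambda(J)$ always
holds, and the problem is to identify the points that it misses.

Susskind-Swarup \cite{SuSw} solved this problem for geometrically
finite subgroups of Kleinian groups, and Anderson \cite{An} studied it
for finitely generated Kleinian groups in dimension three. For
quasiconvex subgroups of word hyperbolic groups no point is missed
\cite{Gro2}. Dahmani \cite[Proposition 1.10]{Dah} proved the same for
fully quasiconvex subgroups of relatively hyperbolic groups. The
general result, which we reprove here, is due to Yang
\cite[Theorem 1.1]{Yang}. We write $H_z$ for the stabilizer in $H$ of
a point $z$.

\begin{thm}\label{thm:main}
Suppose that $G$ is relatively hyperbolic and that $H,J<G$ are
relatively quasiconvex. Let $E$ be the set of parabolic points $z$
such that $H_z$ and $J_z$ are infinite but $H_z\cap J_z$ is finite.
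Then
\[
\Lambda(H)\cap\Lambda(J)=\Lambda(H\cap J)\sqcup E .
\]
Moreover, $E$ is exactly the set of isolated points of
$\Lambda(H)\cap\Lambda(J)$, unless $H\cap J$ is infinite and
$|\Lambda(H)\cap\Lambda(J)|\le 2$, in which case $E$ is empty.
\end{thm}

\begin{rem}
In particular, $E$ always consists of isolated points, as stated in
\cite{Yang}. The proviso concerns only the converse. It is not
mentioned in \cite{Yang}, but it cannot be dropped: if $H=J$ is
infinite cyclic, then $E$ is empty although every point of
$\Lambda(H)$ is isolated.
\end{rem}

The argument also recovers a result of Hruska \cite{Hru} and
Mart\'inez-Pedroza \cite{MP}.

\begin{cor}\label{cor:qc}
Under the same hypotheses, $H\cap J$ is relatively quasiconvex.
\end{cor}

Yang's proof takes place on the boundary. It relies on the theorem of
Gerasimov-Potyagailo that relatively quasiconvex subgroups are
dynamically quasiconvex (see \cite{GePo}), on the geometrical
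finiteness of such subgroups on their limit sets \cite{Hru}, and on
Tukia's theorem that conical points are not parabolic \cite{Tuk2}.
Conical points are then treated by counting cosets, as in \cite{Dah}.
Parabolic points need a second and longer argument, which builds a
compact set whose $(H_z\cap J_z)$-translates cover
$(\Lambda(H)\cap\Lambda(J))\setminus\{z\}$. A concise form of these
two arguments, for one closed set without isolated parabolic points,
appears in Haulmark-Manning \cite[Proposition 4.3]{HaMa}.

We work instead inside the hyperbolic space on which $G$ acts, and use
none of these three theorems. The only tool is Lemma
\ref{lem:pigeon}. It is a version of a familiar pigeonhole argument
for intersections of quasiconvex subgroups; see Short \cite{Sh},
Mart\'inez-Pedroza \cite[Lemma 4.2]{MP} and Hruska
\cite[Section 9]{Hru}. What shortens the proof is to apply it to
points lying at depth one in a horoball. An element of $G$ that
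carries one such point close to another must fix the center of the
horoball. So parabolic points need no finiteness argument of their
own, and we never use that they are bounded.

Section 2 fixes the definitions. Section 3 contains the proofs of
Theorem \ref{thm:main} and Corollary \ref{cor:qc}.

\section{Preliminary results}

Let $(X,d)$ be a proper geodesic hyperbolic space, and let
$\overline X=X\cup\partial X$. A \textit{horoball} centered at
$p\in\partial X$ is a set lying between two sublevel sets of a
Busemann function at $p$. We use Gromov's definition of relative
hyperbolicity \cite{Gro}, in the form (RH-3) of \cite{Hru}.

\begin{defn}\label{def:RH}
A group $G$ is \textit{relatively hyperbolic} if it acts properly by
isometries on such a space $X$, and there is a $G$-equivariant family
of pairwise disjoint open horoballs $B_p$, centered at the parabolic
points $p$ of $G$, such that $G$ acts cocompactly on
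$Y=X\setminus\bigcup_p B_p$.
\end{defn}

Fix $o\in Y$. The \textit{limit set} $\Lambda(H)$ of a subgroup $H$
is the set of accumulation points in $\partial X$ of the orbit $Ho$,
or equivalently of any $H$-orbit in $X$.

\begin{defn}\label{def:QC}
A subgroup $H<G$ is \textit{relatively quasiconvex} if for every
$r\ge0$ there is $\mu\ge0$ with the following property: if $x$ lies on
a geodesic with endpoints in $Ho$ and $d(x,Y)\le r$, then
$d(x,Ho)\le\mu$.
\end{defn}

\begin{rem}
This is definition (QC-3) of \cite{Hru}. That definition allows any
equivariant family of disjoint horoballs, and we have written it out
for the families $\{x\in B_p: d(x,Y)>r\}$. The standard definitions of
relative hyperbolicity and relative quasiconvexity, including those
used in \cite{Yang}, are equivalent to the ones above and give the
same limit sets; see \cite{Bow}, \cite{Yam} and
\cite[Sections 5--7]{Hru}. Like \cite{Yang}, we take this agreement of
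definitions as known. The proofs below use only Definitions
\ref{def:RH} and \ref{def:QC}, and do not require $G$ to be finitely
generated.
\end{rem}

We need the following elementary facts.

\begin{enumerate}
\item[(F1)] Any two distinct points of $\overline X$ are joined by a
geodesic. There is $\delta\ge 0$ such that each side of a geodesic
triangle with vertices in $\overline X$ lies within $\delta$ of the
union of the other two.
\item[(F2)] If $w_n\to z\in\partial X$ with
$w_n\in\overline X\setminus\{z\}$, then geodesics from $w_n$ to $z$
eventually miss any given bounded set.
\item[(F3)] A connected subset of $X$ that misses $Y$ lies in a single
horoball $B_p$.
\item[(F4)] The horoball $B_p$ accumulates in $\partial X$ only at
$p$. Every geodesic ray ending at $p$ has a tail in $B_p$, along which
$d(\cdot,Y)\to\infty$.
\end{enumerate}

For (F1) and (F2), see \cite[Chapter III.H]{BH}. Fact (F3) holds
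because the horoballs are open and disjoint. Fact (F4) holds because a
Busemann function at $p$ is $1$-Lipschitz, tends to $-\infty$ along
rays ending at $p$, and tends to $+\infty$ at every other point of
$\partial X$.

For the last sentence of Theorem \ref{thm:main} we also use the
\textit{convergence property} \cite{Tuk1}: if $g_n\in G$ and
$g_no\to z\in\partial X$, then along a subsequence $g_na\to z$ for all
$a\in\partial X$ with at most one exception.

\section{Intersections of limit sets}

Fix relatively quasiconvex subgroups $H$ and $J$ of $G$, and set
\[
K=H\cap J,\qquad L=\Lambda(H)\cap\Lambda(J),\qquad
Z=Ko\cup L\subset\overline X .
\]

\begin{lem}\label{lem:pigeon}
Let $x_1,x_2,\dots$ be points of $X$, each lying on a geodesic with
endpoints in $Z$, and suppose that $d(x_n,Y)$ is bounded. Then, after
passing to a subsequence and renumbering, there are $k_n\in K$ with
$d(k_nx_1,x_n)<1$ for all $n$.
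\end{lem}

\begin{proof}
Let $x_n$ lie on a geodesic from $a$ to $b$, where
$a,b\in Z\subset Ho\cup\Lambda(H)$. If $a\in\Lambda(H)$, use (F2) to
choose $a'\in Ho$ such that a geodesic from $a'$ to $a$ stays farther
than $\delta$ from $x_n$. By (F1), $x_n$ is within $\delta$ of a point
on a geodesic from $a'$ to $b$. Repeating this at $b$, we find that
$x_n$ is within $2\delta$ of a geodesic with endpoints in $Ho$. Hence
$d(x_n,Ho)$ is bounded by Definition \ref{def:QC}, and likewise so is
$d(x_n,Jo)$.

Choose $h_n\in H$ and $j_n\in J$ with $d(h_no,x_n)$ and $d(j_no,x_n)$
bounded. Since the action and the space are proper, the elements
$h_n^{-1}j_n$ lie in a finite set and the points $h_n^{-1}x_n$ lie in
a compact set. Pass to a subsequence on which $h_n^{-1}j_n$ is
constant and the points $h_n^{-1}x_n$ are less than $1$ apart. Then
$k_n:=h_nh_1^{-1}=j_nj_1^{-1}$ lies in $K$, and
$d(k_nx_1,x_n)=d(h_1^{-1}x_1,h_n^{-1}x_n)<1$.
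\end{proof}

We apply the lemma first to points of $Y$.

\begin{prop}\label{prop:nonpara}
If $z\in L$ is not a parabolic point of $G$, then $z\in\Lambda(K)$.
\end{prop}

\begin{proof}
Take a geodesic ray from $o$ to $z$. By (F4) no tail of it lies in one
of the horoballs $B_p$, so by (F3) it contains points $x_n\in Y$ with
$x_n\to z$. Lemma \ref{lem:pigeon} gives $k_n\in K$ with
$k_nx_1\to z$.
\end{proof}

Next we apply it to points at distance one from $Y$.

\begin{prop}\label{prop:para}
For a parabolic point $z$ of $G$, the following are equivalent:
\begin{enumerate}
\item $K_z$ is infinite;
\item $z\in\Lambda(K)$;
\item $z$ is an accumulation point of $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
If $K_z$ is infinite, then the $K_z$-orbit of a point of $B_z$ is an
unbounded subset of $B_z$, and so accumulates at $z$ by (F4). Thus (1)
implies (2). Since $Ko\subset Z$, (2) implies (3).

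Assume (3). Take $w_n\in Z\setminus\{z\}$ with $w_n\to z$, and
geodesics $\gamma_n$ from $w_n$ to $z$. As $w_n$ lies in $Y$ or in
$\partial X\setminus\{z\}$, (F4) shows that $\gamma_n$ is not
contained in $B_z$. Follow $\gamma_n$ back from $z$ until it first
leaves $B_z$. By (F3) and (F4), the function $d(\cdot,Y)$ runs from
$\infty$ to $0$ on the way, so there is $x_n\in\gamma_n\cap B_z$ with
$d(x_n,Y)=1$. By (F2), $d(o,x_n)\to\infty$.

Pass to a subsequence and take $k_n\in K$ as in Lemma
\ref{lem:pigeon}. The open unit ball about $x_n$ misses $Y$, so it
lies in $B_z$ by (F3). Hence $k_nx_1\in B_z\cap k_nB_z$. Distinct
horoballs are disjoint, so $k_nz=z$. As the sequence $k_nx_1$ is
unbounded, $K_z$ is infinite.
\end{proof}

\begin{rem}
The case $H=J$ of Proposition \ref{prop:para} is well known; compare
\cite[Proposition 8.2.3]{GePo}.
\end{rem}

The theorem now follows by combining the two propositions.

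\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\Lambda(K)\subset L$, and by Proposition \ref{prop:nonpara}
every point of $L\setminus\Lambda(K)$ is parabolic. Let $z$ be a
parabolic point, and apply Proposition \ref{prop:para} to the pairs
$(H,H)$, $(J,J)$ and $(H,J)$. It shows that $z\in L$ if and only if
$H_z$ and $J_z$ are infinite, and that $z\notin\Lambda(K)$ if and only
if $K_z=H_z\cap J_z$ is finite. Therefore $L\setminus\Lambda(K)=E$.
Since (3) implies (2) in the same proposition, every point of $E$ is
isolated in $L$.

It remains to decide when a point $z\in\Lambda(K)$ can be isolated in
$L$. If $K$ is finite, then $\Lambda(K)$ is empty, so let $K$ be
infinite. Suppose $|L|\ge3$. The convergence property gives $k_n\in K$
and distinct $a,b\in L$ with $k_na\to z$ and $k_nb\to z$. Since $k_na$
and $k_nb$ are distinct points of $L$, the point $z$ is not isolated.
Finally, if $|L|\le2$, then each point of $L$ is fixed by a subgroup
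of index at most two in the infinite group $K$, so $E$ is empty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qc}]
If Definition \ref{def:QC} fails for $K$, then there are points $x_n$
on geodesics with endpoints in $Ko$ such that $d(x_n,Y)$ is bounded
and $d(x_n,Ko)\to\infty$. This contradicts Lemma \ref{lem:pigeon}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} J. W. Anderson, \emph{The limit set intersection theorem
for finitely generated Kleinian groups}, Math. Res. Lett. \textbf{3}
(1996), 675--692.

\bibitem{Bow} B. H. Bowditch, \emph{Relatively hyperbolic groups},
Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of
non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Dah} F. Dahmani, \emph{Combination of convergence groups},
Geom. Topol. \textbf{7} (2003), 933--963.

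\bibitem{GePo} V. Gerasimov and L. Potyagailo, \emph{Quasiconvexity in
relatively hyperbolic groups}, J. Reine Angew. Math. \textbf{710}
(2016), 95--135; arXiv:1103.1211.

\bibitem{Gro} M. Gromov, \emph{Hyperbolic groups}, Essays in group
theory, Math. Sci. Res. Inst. Publ. 8, Springer, 1987, 75--263.

\bibitem{Gro2} M. Gromov, \emph{Asymptotic invariants of infinite
groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ.
Press, 1993.

\bibitem{HaMa} M. Haulmark and J. F. Manning, \emph{From cut sets to
cube complexes}, preprint, 2026; arXiv:2603.20424.

\bibitem{Hru} G. C. Hruska, \emph{Relative hyperbolicity and relative
quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10}
(2010), 1807--1856.

\bibitem{MP} E. Mart\'inez-Pedroza, \emph{Combination of quasiconvex
subgroups of relatively hyperbolic groups}, Groups Geom. Dyn.
\textbf{3} (2009), 317--342; arXiv:0709.2113.

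\bibitem{Sh} H. Short, \emph{Quasiconvexity and a theorem of
Howson's}, Group theory from a geometrical viewpoint (Trieste, 1990),
World Scientific, 1991, 168--176.

\bibitem{SuSw} P. Susskind and G. A. Swarup, \emph{Limit sets of
geometrically finite hyperbolic groups}, Amer. J. Math. \textbf{114}
(1992), 233--250.

\bibitem{Tuk1} P. Tukia, \emph{Convergence groups and Gromov's metric
hyperbolic spaces}, New Zealand J. Math. \textbf{23} (1994), 157--187.

\bibitem{Tuk2} P. Tukia, \emph{Conical limit points and uniform
convergence groups}, J. Reine Angew. Math. \textbf{501} (1998),
71--98.

\bibitem{Yam} A. Yaman, \emph{A topological characterisation of
relatively hyperbolic groups}, J. Reine Angew. Math. \textbf{566}
(2004), 41--89.

\bibitem{Yang} W.-Y. Yang, \emph{Limit sets of relatively hyperbolic
groups}, Geom. Dedicata \textbf{156} (2012), 1--12; arXiv:1009.1647.

\end{thebibliography}

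\end{document}
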